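\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{On the Stability of Multipartite Schmidt Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multipartite pure state has a Schmidt decomposition exactly when the loss of any one party leaves a separable state, or merely a state with positive partial transpose (PPT). We prove that this equivalence is stable, with a linear error bound that does not depend on the dimensions. For three parties, the distance of a pure state from the Schmidt decomposable states equals, up to a universal factor, the largest distance of a two-party marginal from the PPT states. For $n$ parties the squared errors add, with a constant independent of $n$, and this is optimal. In particular, three semidefinite programs determine the distance of any tripartite pure state from the generalized GHZ states within a constant factor.
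\end{abstract}

\section{Introduction}

Much of the simplicity of two-party pure-state entanglement comes from the Schmidt decomposition. With more parties, only special states have the analogous form \cite{peres95}
\begin{equation}\label{eq:sd}
\sum_i\lambda_i\,\ket{a_i}\ket{b_i}\ket{c_i}\cdots ,
\end{equation}
in which the vectors of each party are orthonormal. They are called \emph{Schmidt decomposable}, or generalized GHZ states. Their entanglement can be concentrated and diluted reversibly, as in the bipartite case \cite{bprst}.

Thapliyal \cite{thap} found that these states can be recognized by what remains when a party is traced out. His criterion concerns exact separability, which no experiment can confirm. Here we show that it survives errors, uniformly in the size of the systems.

The remainder of this introduction recalls the exact results. Section~\ref{sec:tools} defines the distances and collects some tools. Section~\ref{sec:res} contains the theorems and their proofs, first for three parties and then for any number.

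\subsection{Separability and partial transposition}

All Hilbert spaces are finite dimensional. A state is \emph{separable} if it is a mixture of product states. Separable states are PPT \cite{peres96}, and every positive PPT operator obeys the \emph{reduction criterion} \cite{red}
\begin{equation}\label{eq:red}
\sigma_{AB}\le\sigma_A\otimes1,\qquad \sigma_{AB}\le1\otimes\sigma_B .
\end{equation}
Separability and the PPT property are both preserved by \emph{filters}, that is, by conjugation with an operator on $A$ or on $B$. In large dimensions a PPT state can be very far from all separable states \cite{beigi}.

\subsection{The exact theorem and its refinements}

The main theorem of \cite{thap} says that a pure state is Schmidt decomposable if and only if each marginal obtained by removing one party is separable. For three parties, one separable and two PPT marginals were shown to suffice, and the case of three PPT marginals was left open.

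That case follows from the theory of low-rank PPT states \cite{hlvc}. Chen and Djokovi\'c \cite{cd} proved that three undistillable marginals suffice. Chen and Hayashi \cite{hc,ch} obtained further equivalent conditions, including the $n$-party version. Related theorems on pairs of marginals appear in \cite{ms,sd}, and a new proof of the original theorem appears in \cite{my}.

All these statements are exact. Compactness gives an approximate version in each fixed dimension, but no control as the dimension grows. The usual proofs rely on ranks, which are discontinuous, or on entropies, whose continuity bounds involve the dimension. We know of no earlier dimension-independent version, even for separable marginals.

\section{Distances, Filters and Transfer Maps}\label{sec:tools}

Vectors need not be normalized, and we call any vector of the form (\ref{eq:sd}) Schmidt decomposable. The marginals of $\proj T$ are written $T_A$, $T_{AB}$ and so on. Identity factors are omitted. For operators, $\|\cdot\|$ is the operator norm, while $\|\cdot\|_2$ and $\ip\cdot\cdot$ are the Hilbert--Schmidt norm and inner product. \emph{Constants in $O(\cdot)$ are universal} unless a subscript indicates otherwise.

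\subsection{Distances}

The distance from a state $\rho$ to a set of states is the minimum of $\sqrt{1-F(\rho,\sigma)}$ over that set, where $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$. For a pure state $\psi$, let $D(\psi)$ be its distance from the Schmidt decomposable states. This is also its Euclidean distance from the Schmidt decomposable vectors. For tripartite $\psi$, let $\eps_{\rm PPT}(\psi)$ and $\eps_{\rm SEP}(\psi)$ be the largest distance of a two-party marginal from the PPT states and from the separable states, respectively.

Call a tripartite vector $T$ \emph{$\eps$-PPT} if, for each pair of parties, there is a vector $\phi$ with $\|T-\phi\|\le\eps$ whose marginal on that pair is PPT. The space of the third party may be enlarged. Define \emph{$\eps$-separable} likewise. By Uhlmann's theorem \cite{uhl}, for a unit vector these conditions mean $\eps_{\rm PPT}\le\eps$ and $\eps_{\rm SEP}\le\eps$.

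\begin{lemma}\label{lem:enl}
If $\psi$ is within $\delta$ of a Schmidt decomposable vector on enlarged local spaces, then $D(\psi)\le2\delta$.
\end{lemma}

To see this, let $d$ be the smallest original dimension and keep only the $d$ largest terms. By the Eckart--Young theorem the discarded part has norm at most $\delta$. The overlap of what remains with $\psi$ is linear in the isometry $\ket i\mapsto\ket{a_i}$, and depends only on its projection to the original space. That projection is a contraction into a space of dimension at least $d$, hence a convex combination of isometries into it. One of them gives at least the same real overlap, and the norm is unchanged. Repeat for each party. $\Box$

\subsection{Bounded vectors and transfer maps}

We say that $T$ is \emph{bounded at} a party $X$ if $T_X\le1$. In that case, with $\bar X$ denoting the other parties,
\begin{equation}\label{eq:bdd}
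\|M_XT\|\le\|M\|_2,\qquad \big\|\Tr_{\bar X}\ket v\bra T\big\|_2\le\|v\| .
\end{equation}
The vectors bounded at $X$ form a convex set. The nearest-point projection onto it applies the filter $\min(1,T_X^{-1/2})$, and we call this \emph{capping} at $X$. A contraction applied to one party cannot increase the marginals of the others. A vector bounded at all three parties is called \emph{contractive}.

For contractive $T$ and distinct parties $X,Y$, define the \emph{transfer map}
\[
\Phi_{XY}(M)=\Tr_{\bar Y}\big(M_X\proj T\big).
\]
It is a completely positive map composed with a transposition. Its adjoint is $\Phi_{YX}$, and $\Phi_{XY}(1)=T_Y\le1$. It therefore does not increase the trace of positive operators, and it satisfies Kadison's inequality \cite{kad}: $\Phi(M)^2\le\Phi(M^2)$ for Hermitian $M$. In particular it is a contraction for $\|\cdot\|_2$.

Finally, for Hermitian $Y,Y'$ and Lipschitz $g$, expansion in eigenbases gives
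\begin{equation}\label{eq:lip}
\|g(Y)X-Xg(Y')\|_2\le{\rm Lip}(g)\,\|YX-XY'\|_2 .
\end{equation}
Passing to Hermitian dilations shows that, if $g(0)=0$, applying $g$ to the singular values of a matrix is also Lipschitz in $\|\cdot\|_2$.

\section{Results}\label{sec:res}

Since fidelity cannot decrease under a partial trace, a state close to the form (\ref{eq:sd}) has nearly separable marginals. Our main result is the converse, under the weaker PPT hypothesis.

\begin{theorem}\label{thm:three}
There is a universal constant $c$ such that every tripartite pure state, in any local dimensions, satisfies
\[
\eps_{\rm PPT}(\psi)\le\eps_{\rm SEP}(\psi)\le D(\psi)\le106\,\eps_{\rm SEP}(\psi)\le c\,\eps_{\rm PPT}(\psi).
\]
\end{theorem}

The first two inequalities are immediate, and the third is proved in Section~\ref{sec:sep}. The last takes most of the work. Section~\ref{sec:ppt} derives two estimates from the PPT condition. Section~\ref{sec:one} uses them to find a single Schmidt term when the marginals are nearly flat. Section~\ref{sec:all} extracts all the terms and removes the flatness assumption. The extension to $n$ parties is in Section~\ref{sec:n}.

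\subsection{Nearly triseparable states are nearly Schmidt decomposable}\label{sec:sep}

Let the unit vector $\psi$ be $\eps$-separable. A purification of a separable state on $AB$ is a sum $\sum_k(\text{product vector})\otimes\ket k$ in a suitable basis of an enlarged $C$. Choose such bases $\ket i,\ket j,\ket k$ of $A,B,C$ for the three approximating vectors. Let $\phi$ be the approximant whose slices $\bra i\phi$ are product vectors on $BC$.

On rays we use the metric $d(x,y)=(1-|\langle x|y\rangle|^2)^{1/2}$. For a function $g$ of $(i,j,k)$ put $[g]_\psi=(\sum|\psi_{ijk}|^2g^2)^{1/2}$. Let $x_{jk}\in A$ be the unit vector along $\sum_i\psi_{ijk}\ket i$, ignoring the pairs $j,k$ for which this vanishes. The other two approximants supply unit vectors $\alpha_k,\alpha'_j\in A$ with
\begin{equation}\label{eq:al}
[d(x_{jk},\alpha_k)]_\psi\le\eps,\qquad[d(x_{jk},\alpha'_j)]_\psi\le\eps .
\end{equation}
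If $0\le g\le1$, then $|[g]_\psi-[g]_\phi|\le\eps$. Hence $[d(\alpha'_j,\alpha_k)]_\phi\le3\eps$. Under the weights $|\phi_{ijk}|^2$, the indices $j,k$ are independent given $i$. We can therefore choose $\alpha''_i=\alpha'_{j(i)}$ with $[d(\alpha''_i,\alpha_k)]_\phi\le3\eps$. Returning to $\psi$ gives $[d(\alpha''_i,x_{jk})]_\psi\le5\eps$, that is,
\begin{equation}\label{eq:cost}
[\nu(x_{jk})]_\psi\le5\eps,\qquad\text{where }\ \nu(x)^2=\sum_i|\langle i|x\rangle|^2\,d(\alpha''_i,x)^2 .
\end{equation}

The triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:gap}
|\langle x|y\rangle|\,d(x,y)\le\sum_i|\langle i|x\rangle\langle i|y\rangle|\big(d(x,\alpha''_i)+d(\alpha''_i,y)\big)\le\nu(x)+\nu(y).
\end{equation}
Call $x_{jk}$ \emph{good} if $\nu(x_{jk})<1/5$. If none is good, then $\eps\ge1/25$ and there is nothing to prove. By (\ref{eq:gap}), two good vectors are at distance less than $1/\sqrt5$ or more than $2/\sqrt5$. The first alternative is thus an equivalence relation. In each class $z$ choose a center $a_z$ minimizing $\nu$. By (\ref{eq:gap}) again, each member $x$ of the class has $d(x,a_z)\le\sqrt5\,\nu(x)$.

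Label the indices $i,j,k$ by the center nearest to $\alpha''_i,\alpha'_j,\alpha_k$, respectively. Any vector within $1/\sqrt{20}$ of a member $x$ of class $z$ has $a_z$ as its nearest center. So $x$ has weight at most $20\nu(x)^2$ on the indices $i$ not labelled $z$. Let $\tilde a_z$ be the restriction of $a_z$ to the indices labelled $z$. The squared distance from $x$ to the line through $\tilde a_z$ is then at most $25\nu(x)^2$.

We now modify $\psi$. If $x_{jk}$ is good, of class $z$, and both $j$ and $k$ are labelled $z$, project $\sum_i\psi_{ijk}\ket i$ onto that line. Otherwise replace it by zero. The result is $\psi'=\sum_z\tilde a_z\otimes\chi_z$, with $\chi_z$ supported on the $j,k$ labelled $z$. By (\ref{eq:al}) and (\ref{eq:cost}),
\[
\|\psi-\psi'\|^2\le25(5\eps)^2+20\eps^2+20\eps^2\le(26\eps)^2 .
\]
Each slice $\bra i\psi'$ is a multiple of one $\chi_z$, and each slice $\bra i\phi$ is a product. Replacing every $\chi_z$ by its best product approximation therefore costs at most $\|\psi'-\phi\|\le27\eps$. Different labels have orthogonal supports, so the new vector is Schmidt decomposable. It lies within $53\eps$ of $\psi$, and Lemma~\ref{lem:enl} gives $D(\psi)\le106\eps$. $\Box$

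\subsection{Two consequences of the PPT condition}\label{sec:ppt}

In the exact case the parties have equal spectra (compare \cite{hc}). We need to know that they nearly agree when each measures its own marginal as an observable.

\begin{lemma}\label{lem:spec}
If $T$ is $\eps$-PPT, then for any two parties $X,Y$,
\[
\Big\|\frac{\sqrt{T_Y}-\sqrt{T_X}}{\sqrt{T_Y}+\sqrt{T_X}}\;T\Big\|\le4\eps .
\]
\end{lemma}

To prove this, take $X=A$, $Y=C$, work on the supports of the marginals, and call the displayed operator $u$. The function $\operatorname{sech}^2(x/4)$ is the Fourier transform of a probability measure. At $x=\ln(q/p)$ it equals $4\sqrt{pq}/(\sqrt p+\sqrt q)^2$. Hence
\[
\xi=\frac{4\sqrt{T_AT_C}}{(\sqrt{T_A}+\sqrt{T_C})^2}\,T_A^{-1/2}\,T
\]
is an average of the vectors $T_A^{-it}T_C^{it}T_A^{-1/2}T$, and so $\xi_A\le1$. Also $\sqrt{T_C}\,\xi=(1+u)^2T$.

Let $\phi$ be the approximant that is PPT on $AB$. By (\ref{eq:red}),
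\[
\big\|\Tr_{AB}\ket\phi\bra\xi\big\|_2^2=\Tr\phi_{AB}\xi_{AB}\le\Tr\phi_A\xi_A\le\|\phi\|^2 .
\]
Pairing with $\sqrt{T_C}$ gives
\[
{\rm Re}\bra T(1+u)^2\ket\phi\le\|T\|\|\phi\|\le{\rm Re}\langle T|\phi\rangle+\eps^2/2 .
\]
Since $\|u\|\le1$, it follows that $\bra T2u+u^2\ket T\le\eps^2/2+3\eps\|uT\|$. The pair $BC$ gives the same inequality with $-u$ in place of $u$. Adding the two, $2\|uT\|^2\le\eps^2+6\eps\|uT\|$, which implies the claim. $\Box$

\medskip
The second estimate is a quantitative form of the commutation of slices used for low-rank PPT states in \cite{hlvc}. Regard the slices $K_a=\bra aT$, for a basis of $A$, as matrices with rows indexed by $B$ and columns by $C$. Define
\[
\Omega(T)_{aa'x}=K_aK_{a'}^\dagger K_x-K_xK_{a'}^\dagger K_a,\qquad
\Theta_T(M)=\big(\Phi_{AB}(M)-\Phi_{AC}(M)\big)T .
\]
The slices of $\Theta_T(M)$ are $\sum_{a,a'}M_{a'a}\Omega(T)_{aa'x}$. We give $\Omega$ the Euclidean norm of all its entries.

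\begin{lemma}\label{lem:cons}
Let $T$ be contractive and $\eps$-PPT. There is an operator $\Delta_A\ge0$ on $A$ with $\Tr\Delta_A=O(\eps^2)$ such that
\[
\|\Theta_T(M)\|^2\le\Tr\Delta_AM^2,\qquad\|\Omega(PT)\|^2\le\Tr\Delta_AP
\]
for all Hermitian $M$ and all projectors $P$ on $A$. There are corresponding operators $\Delta_B$ and $\Delta_C$.
\end{lemma}

Let $\phi$ and $\chi$ be the approximants for $AB$ and $AC$. Cap $\phi$ at $B$ and $\chi$ at $C$. This preserves their PPT marginals and does not increase their distances from $T$. By (\ref{eq:red}), both are now bounded at $B$ and at $C$.

On the convex set of such vectors, $f(v)=\Tr v_B^2-\Tr v_C^2$ has the $24$-Lipschitz gradient $4(v_B-v_C)v$. The operator $N=\phi_B-\phi_{AB}$ obeys $0\le N\le1$ and $N\phi=(\phi_B-\phi_C)\phi$. Thus $\|N\phi\|^2\le\bra\phi N\ket\phi=f(\phi)$. In the same way $f(\chi)\le0$. Consequently
\[
f(\phi)\le f(\phi)-f(\chi)\le8\eps\sqrt{f(\phi)}+48\eps^2,\qquad\text{so}\quad f(\phi)\le144\eps^2 .
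\]

For the moment let $K_a$ be the slices of $\phi$. Positivity of the partial transpose $Q$ of $\phi_{AB}$ gives matrices $L_a$ with $K_aK_{a'}^\dagger=L_{a'}L_a^\dagger$. Here $\sum L_aL_a^\dagger=\phi_B\le1$. Also $\|\sum L_a^\dagger L_a\|=\|Q\|\le1$, by (\ref{eq:red}) applied to $Q$. With $S_{ax}=L_a^\dagger K_x-L_x^\dagger K_a$, substitution gives
\[
\Omega(\phi)_{aa'x}=L_{a'}S_{ax},\qquad\sum_{a,x}\|S_{ax}\|_2^2=2f(\phi).
\]
It follows that $\|\Omega(\phi)\|^2\le2f(\phi)$ and $\|\Theta_\phi(M)\|^2\le\Tr S_1M^2$. Here $S_1$ is the marginal of the tensor $S$ on its first index, and has trace $2f(\phi)$.

It remains to pass to $T$. Put $e=T-\phi$ and let $Y$ be $B$ or $C$. By (\ref{eq:bdd}), the operators $\Phi_{AY}(M)$ built from $T$ and from $\phi$ differ by at most $2\|Me\|$ in $\|\cdot\|_2$. For the maps built from $T$, Kadison's inequality gives $\|\Phi_{AY}(M)e\|^2\le\Tr\Phi_{YA}(e_Y)M^2$. Therefore
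\[
\|\Theta_T(M)\|^2\le O(1)\Tr\big[S_1+e_A+\Phi_{BA}(e_B)+\Phi_{CA}(e_C)\big]M^2 ,
\]
and the bracket has trace $O(\eps^2)$. Changing one factor at a time gives $\|\Omega(T)-\Omega(\phi)\|\le6\eps$. Finally, $\Omega(PT)$ is obtained from $\Omega(T)$ by projecting its three $A$ indices. Including in $\Delta_A$ the marginal of $\Omega(T)$ on its first index yields the second bound. $\Box$

\subsection{Finding one Schmidt term}\label{sec:one}

\begin{lemma}\label{lem:one}
For every $0<\gamma\le1/400$ there is $\theta_0\in(0,1]$ with the following property. Suppose that $T\ne0$ is contractive and $\eps$-PPT, and that
\[
\theta:=\eps^2+\sum_{X=A,B,C}\Tr T_X(1-T_X)\le\theta_0\|T\|^2 .
\]
Then some unit product vector has overlap greater than $1-\gamma$ with $T$.
\end{lemma}

On the operators of $A$ define
\[
E=\tfrac12(\Phi_{BA}\Phi_{AB}+\Phi_{CA}\Phi_{AC}),\qquad\En(X)=\ip X{X-E(X)} .
\]
We call $\En(X)$ the \emph{energy} of $X$. For $T=\sum_i\ket{iii}$, the map $E$ is dephasing in the Schmidt basis. It suffices to find a unit vector $x$ with $\En(\proj x)\le\gamma$. The slice $K=\bra xT$ then has $\Tr(KK^\dagger)^2\ge1-\gamma$ and $\Tr KK^\dagger\le1$, so $\|K\|\ge\sqrt{1-\gamma}$.

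The strategy of splitting approximate projectors and then reducing the error also underlies Kitaev's theorem on almost idempotent channels \cite{kit}. That theorem assumes a bound in the completely bounded norm, whereas our errors are small only on average. Step~3 below deals with this difference.

\paragraph{Step 1: properties of the energy.}
The map $E$ is completely positive with $E(1)\le1$. It is also a positive semidefinite contraction for $\ip\cdot\cdot$. So $\En^{1/2}$ is a seminorm, and $\|X-E(X)\|_2^2\le\En(X)\le\|X\|_2^2$. Being self-adjoint, $E$ has Hermitian Kraus operators $L_j$. With $R=(1-E(1))^{1/2}$,
\[
2\En(X)=\sum_j\|[L_j,X]\|_2^2+\|RX\|_2^2+\|XR\|_2^2 .
\]
This formula and the identity $E(XM)-XE(M)=\sum_j[L_j,X]ML_j$ give
\begin{align}
\En(XY)^{1/2}&\le\|X\|\,\En(Y)^{1/2}+\|Y\|\,\En(X)^{1/2},\label{eq:leib}\\
\|E(XM)-XE(M)\|_2&\le\sqrt2\,\|M\|\,\En(X)^{1/2}.\label{eq:mod}
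\end{align}
Taking adjoints gives (\ref{eq:mod}) with $X$ on the right.

Next, for Hermitian $M$,
\begin{equation}\label{eq:comm}
\|[X,E(M)]\|_2=O\big(\|M\|\,\En(X)^{1/2}\big).
\end{equation}
It is enough to check this for Hermitian $X$. Put $N=\Phi_{AB}(M)$ and $X'=\Phi_{AC}(X)$. Then
\[
\|(X-X')T\|^2\le\|X\|_2^2-\|X'\|_2^2\le2\En(X).
\]
By (\ref{eq:bdd}), $X\Phi_{BA}(N)$ is within $\|M\|\|(X-X')T\|$ of the Hermitian operator $\Tr_{BC}(N_BX'_C\proj T)$. This bounds $[X,\Phi_{BA}(N)]$, and the other half of $E$ is treated symmetrically.

If $h$ is Hermitian with eigenvalues $h_i$ and eigenvectors $\ket i$, then
\[
\En(g(h))=\sum_{i<j}p_{ij}\big(g(h_i)-g(h_j)\big)^2+\sum_i\Big(1-\sum_jp_{ij}\Big)g(h_i)^2 ,
\]
where $p_{ij}=\bra iE(\proj j)\ket i$ is symmetric and substochastic. Thus
\begin{equation}\label{eq:markov}
\En(g(h))\le{\rm Lip}(g)^2\,\En(h)\qquad\text{if }g(0)=0 .
\end{equation}
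For $h\ge0$ let $P_t$ be its spectral projector for $h^2>t$. Cauchy--Schwarz gives $\int_0^\infty\En(P_t)\,dt\le\sqrt{2\En(h)}\,\|h\|_2$, while $\int_0^\infty\Tr P_t\,dt=\|h\|_2^2$. This is Cheeger's inequality \cite{ls}: if $h\ne0$, some nonzero projector $P$ within the support of $h$ satisfies
\begin{equation}\label{eq:cheeger}
\En(P)/\Tr P\le\sqrt{2\En(h)}/\|h\|_2 .
\end{equation}

\paragraph{Step 2: the map $E$ lowers the energy.}
We claim that there is $\Delta\ge0$ with $\Tr\Delta=O(\theta)$ such that
\begin{equation}\label{eq:smooth}
\En(E(M))\le\Tr\Delta M^2\qquad\text{for all Hermitian }M .
\end{equation}
Call a function of $M$ \emph{small} if it has a bound of this form. Put $N_A=E(M)$, $N_B=\Phi_{AB}(M)$ and $N_C=\Phi_{AC}(M)$. By Kadison's inequality, $\Tr\Delta_YN_Y^2$ and $\Tr(1-T_Y)N_Y^2$ are small for every party $Y$.

By Lemma~\ref{lem:cons}, $\|(N_B-N_C)T\|^2$ is small. By (\ref{eq:bdd}), so is $\|\Phi_{BC}(N_B)-N_CT_C\|_2^2$, and hence so is $\|\Phi_{BC}(N_B)-N_C\|_2^2$. Lemma~\ref{lem:cons} for the party $B$ now shows that $\|(\Phi_{BA}(N_B)-N_C)T\|^2$ is small. Exchanging $B$ and $C$ and averaging, we find that $\|(N_A-N_Y)T\|^2$ is small for $Y=B,C$. The claim follows from
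\begin{align*}
\|N_A\|_2^2-\|\Phi_{AY}(N_A)\|_2^2&\le\|N_A\|_2^2-2\ip{N_Y}{\Phi_{AY}(N_A)}+\|N_Y\|_2^2\\
&=\|(N_A-N_Y)T\|^2+\Tr(1-T_A)N_A^2+\Tr(1-T_Y)N_Y^2 .
\end{align*}

\paragraph{Step 3: a subspace on which to work.}
We use a large constant $\kappa$ depending on $\gamma$, then a small constant $\eta$ depending on $\kappa$, and last a small $\theta_0$.

Let $\Pi_0$ be the spectral projector of $\Delta_A+\Delta+E(\Delta)$ for $[0,\eta]$. Then $n_0=\Tr(1-\Pi_0)=O(\theta/\eta)$. Put
\[
b=E(1-\Pi_0),\qquad w=\min(\kappa b,1),\qquad
\mathcal F(X)=\ip X{E(X)}-(1-\gamma)\Tr X-\Tr wX .
\]
Since $\mathcal F$ is convex, its maximum over $0\le X\le\Pi_0$ is attained at a projector $\Pi$.

This maximum is positive. Indeed, for $Y=B,C$ the inequality $T_A\otimes T_Y\ge T_A+T_Y-1$ gives
\[
\|\Phi_{AY}(T_A)\|_2^2\ge2\bra TT_A\otimes T_Y\ket T-\Tr T_Y^2\ge\|T\|^2-2\theta .
\]
The operator $\Pi_0T_A\Pi_0$ is within $2n_0$ of $T_A$ in trace norm, and $\Tr w\le\kappa n_0$. Hence
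\[
\mathcal F(\Pi_0T_A\Pi_0)\ge\gamma\|T\|^2-2\theta-(4+\kappa)n_0>0
\]
once $\theta_0$ is small enough.

Call a nonzero projector $P\le\Pi$ \emph{admissible} if $\En(P)\le\gamma\Tr P$. Since $\mathcal F(\Pi)>0$, the projector $\Pi$ is admissible. Fix an admissible $P$ of least rank $r$. We shall show that $r=1$.

With $s=E(\Pi)$, the gradient of $\mathcal F$ at $\Pi$ is $\Gamma=2s-(1-\gamma)-w$, and $\|\Gamma\|\le2$. The projector $\Pi$ maximizes $\Tr\Gamma X$ over $0\le X\le\Pi_0$. Therefore
\begin{equation}\label{eq:opt}
J\Gamma\Pi=0,\qquad J\Gamma J\le0,\qquad\text{where }J=\Pi_0-\Pi .
\end{equation}
Moreover, $\mathcal F(\Pi-P)\le\mathcal F(\Pi)$ gives $\Tr\Gamma P\ge\ip P{E(P)}\ge(1-\gamma)r$, so
\begin{equation}\label{eq:remove}
2\Tr(1-s)P+\Tr wP\le2\gamma r .
\end{equation}

\paragraph{Step 4: reducing the energy of $P$.}
Write $X\approx Y$ if $\|X-Y\|_2^2=O_\kappa(\eta r)$. Call $X$ \emph{tame} if $\|X\|=O_\kappa(1)$ and $\En(X)=O_\kappa(\eta r)$. All functions in this step have Lipschitz constant $O_\kappa(1)$. By (\ref{eq:leib}) and (\ref{eq:markov}), sums, products and adjoints of tame operators are tame, as are functions vanishing at $0$ of Hermitian tame operators. By (\ref{eq:comm}) and (\ref{eq:lip}), tame operators commute up to $\approx$ with functions of $s$ and with functions of $b$.

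By (\ref{eq:smooth}) and the choice of $\Pi_0$, the operator $\sigma=E(P)$ is tame and $\Tr\Delta\sigma\le\eta r$. The operators
\[
k=\min(3\sigma/2,1),\qquad\ell=(3\sigma-2)_+
\]
are tame and satisfy $\ell k=\ell$. Since $\Tr\sigma\le r$, the rank of $\ell$ is at most $3r/2$.

Let $y=E(M)$ with $0\le M\le1$. We claim that $g(y)\ell$ is tame for each bounded Lipschitz $g$. By (\ref{eq:mod}), $kyk\approx E(kMk)$. The latter is tame by (\ref{eq:smooth}), because $(kMk)^2\le3\sigma/2$. So $kyk$ is tame. Now $y\ell=y\ell k\approx\ell yk=\ell(kyk)$. By (\ref{eq:lip}), $g(y)\ell\approx\ell\,g(kyk)$, which proves the claim.

It follows that the positive contraction
\[
h=ZZ^\dagger,\qquad Z=g_1\ell^2g_2,\qquad g_1=(8s-7)_+,\quad g_2=(1-4\kappa b)_+ ,
\]
is tame. Its rank is at most $3r/2$. The factors of $Z$ are positive contractions with $1-g_1\le8(1-s)$, $1-g_2\le4w$ and $1-\ell\le3(1-\sigma)$. Using (\ref{eq:remove}) and $\Tr(1-\sigma)P=\En(P)\le\gamma r$, we get
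\[
\|(1-Z^\dagger)P\|_2\le(2\sqrt8+2\sqrt3)\sqrt{\gamma r}\le\sqrt r/2 .
\]
Thus $\Tr hP\ge r/4$, and $\|h\|_2^2\ge r/16$. All errors denoted by $\approx$ can therefore be made arbitrarily small relative to $\|h\|_2$ by the choice of $\eta$.

We next show that $h$ lies almost within $\Pi$. Put $s'=\max(s,7/8)$ and $b'=\min(b,1/(4\kappa))$. Clearly $sh=s'h$. The operators $b-b'$ and $w-\kappa b'$ annihilate $g_2$, and they commute up to $\approx$ with the tame operator $g_1\ell^2$. So $bh\approx b'h$ and $wh\approx\kappa b'h$. Consequently
\begin{equation}\label{eq:Gh}
\Gamma h\approx\Gamma'h\approx h\Gamma',\qquad\text{where }\ \Gamma'=2s'-(1-\gamma)-\kappa b'\ge\tfrac12 .
\end{equation}
From $E(h)\approx h$ and (\ref{eq:mod}), up to errors $O_\kappa(\sqrt\eta\,r)$ the number $\ip h{h(1-\Pi_0)}$ equals $\ip h{E(h(1-\Pi_0))}$, then $\ip h{hb}$, and then $\ip h{hb'}$. For small $\eta$ this gives
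\[
\|(1-\Pi_0)h\|_2\le\kappa^{-1/2}\|h\|_2 .
\]
By (\ref{eq:opt}),
\[
(Jh)\Gamma'-(J\Gamma J)(Jh)=J(h\Gamma'-\Gamma h)+J\Gamma(1-\Pi_0)h .
\]
The inner product of the left side with $Jh$ is at least $\|Jh\|_2^2/2$. With (\ref{eq:Gh}) we obtain $\|Jh\|_2\le5\kappa^{-1/2}\|h\|_2$ for small $\eta$.

Hence $h_1=\Pi h\Pi$ is within $12\kappa^{-1/2}\|h\|_2$ of $h$, and $\En(h_1)=O(1/\kappa)\|h_1\|_2^2$. By (\ref{eq:cheeger}) there is a nonzero projector $P_1\le\Pi$ of rank $r_1$ with
\begin{equation}\label{eq:P1}
r_1\le3r/2,\qquad\En(P_1)\le\beta r_1,\qquad\beta=O(\kappa^{-1/2}).
\end{equation}

\paragraph{Step 5: halving the rank.}
Suppose $r_1\ge2$, and put $V=P_1T$. Let $U_B,U_C$ be the restrictions of $\Phi_{AB},\Phi_{AC}$ to the Hermitian operators supported in $P_1$. They are also transfer maps of $V$. Let $W$ be the transfer map of $V$ from $B$ to $C$. The squared Hilbert--Schmidt norms of these three maps are $\Tr V_{AB}^2$, $\Tr V_{AC}^2$ and $\Tr V_{BC}^2$, each at most $\|V\|^2\le r_1$.

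Summing $\|\Theta_V(M)\|^2$ over an orthonormal basis of Hermitian operators gives
\[
\tfrac12\|\Omega(V)\|^2=\bra VV_B\otimes V_C\ket V-\Tr(U_C^*WU_B).
\]
(The last term is Kempe's invariant \cite{kempe}.) The left side is at most $\eta r_1/2$ by Lemma~\ref{lem:cons}. Since $V_Y=\Phi_{AY}(P_1)$, the first term on the right is at least $\Tr V_B^2+\Tr V_C^2-\|V\|^2\ge(1-2\beta)r_1$.

Let $E_1=\frac12(U_B^*U_B+U_C^*U_C)$, the compression of $E$ to these operators. Then $\Tr E_1\le r_1$, and Cauchy--Schwarz gives
\[
\Tr E_1^2\ge\Tr(U_B^*U_BU_C^*U_C)\ge\frac{(\Tr U_C^*WU_B)^2}{r_1}\ge(1-4\beta-\eta)r_1 .
\]
The eigenvalues of $E_1$ lie in $[0,1]$. If $\mu_2$ is the second largest, then $\Tr E_1^2\le1+\mu_2(r_1-1)$. Therefore $1-\mu_2\le8\beta+2\eta$.

By continuity, the span of the two leading eigenvectors contains an operator $H\ne0$ whose positive and negative parts have equal $\|\cdot\|_2$. One of the parts has rank at most $r_1/2$. By (\ref{eq:markov}), both satisfy $\En(H_\pm)\le2(1-\mu_2)\|H_\pm\|_2^2$. Now (\ref{eq:cheeger}) gives a nonzero projector $P_2\le\Pi$ of rank at most $3r/4$ with $\En(P_2)=O(\sqrt{\beta+\eta})\Tr P_2$.

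For large $\kappa$ and small $\eta$, the projector $P_2$ is admissible, contrary to the minimality of $r$. So $r_1=1$. By (\ref{eq:P1}), $P_1$ is the required rank-one projector. $\Box$

\subsection{Nearly tri-PPT states are nearly triseparable}\label{sec:all}

The accuracy in Lemma~\ref{lem:one} is only a fixed constant. We recover a linear error by optimizing all Schmidt terms together.

\begin{lemma}\label{lem:split}
There is a universal $\gamma\in(0,1/400]$ such that every contractive $\eps$-PPT vector $T$ is within $O(\eps)$ of $G+T'$, where $G=\sum_i\lambda_i\ket{a_ib_ic_i}$ is Schmidt decomposable, $T'$ is the projection of $T$ onto the local orthogonal complements of the $a_i$, $b_i$ and $c_i$, and no unit product vector has overlap greater than $1-\gamma$ with $T'$.
\end{lemma}

Choose orthonormal families, of any common size, that maximize
\[
\sum_i\big({\rm Re}\langle a_ib_ic_i|T\rangle-(1-\gamma)\big).
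\]
Then $\lambda_i=\langle a_ib_ic_i|T\rangle\in[1-\gamma,1]$. The assertion about product vectors holds, since otherwise a term could be added.

Let $r_i^2$ be the sum of the squared norms of the three slices $\bra{a_i}T$, $\bra{b_i}T$, $\bra{c_i}T$, minus $3\lambda_i^2$. Then $r_i^2\le6\gamma$, and $\|T-G-T'\|^2\le\omega^2:=\sum_ir_i^2$. Set
\[
e_i=\bra{a_i}\Delta_A\ket{a_i}^{1/2}+\bra{b_i}\Delta_B\ket{b_i}^{1/2}+\bra{c_i}\Delta_C\ket{c_i}^{1/2}+r_i^2,
\qquad\zeta=\sum_ie_i^2=O(\eps^2+\gamma\omega^2).
\]
The constants in this proof do not depend on $\gamma$.

Put $x_i=\bra{b_ic_i}T$, $y_i=\bra{a_ic_i}T$ and $z_i=\bra{a_ib_i}T$. These vectors are within $r_i$ of $\lambda_ia_i$, $\lambda_ib_i$ and $\lambda_ic_i$, and their norms lie in $[1/2,1]$. The operator $\Phi_{AB}(\proj{a_i})$ equals $\proj{y_i}$ plus a positive operator of trace at most $r_i^2$, and likewise for the other pairs. By Lemma~\ref{lem:cons}, the vectors $\proj{x_i}T$, $\proj{y_i}T$ and $\proj{z_i}T$ agree up to $O(e_i)$. So they are within $O(e_i)$ of a multiple of $x_i\otimes y_i\otimes z_i$, and
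\begin{equation}\label{eq:slice}
\bra{y_i}T=m_i\,x_i\otimes z_i+O(e_i),\qquad m_i=O(1).
\end{equation}
Taking components along $a_j\otimes c_j$ gives $\sum_{j\ne i}|\langle y_i|y_j\rangle|^2=O(r_i^4+e_i^2)=O(e_i^2)$.

The family $(b_i)$ maximizes $\sum_i{\rm Re}\langle b_i|y_i\rangle$. By polar decomposition, $y_i=\sum_jH_{ji}b_j$, where $H\ge0$ and $H^2$ is the Gram matrix of the $y_i$. Let $H_0={\rm diag}(\|y_i\|)\ge1/2$. From $H^2-H_0^2=H(H-H_0)+(H-H_0)H_0$ we get
\[
\sum_i\|y_i-\lambda_ib_i\|^2\le\|H-H_0\|_2^2\le4\|H^2-H_0^2\|_2^2=O(\zeta).
\]
The same holds for the $x_i$ and the $z_i$. Substituting in (\ref{eq:slice}), the slices $\bra{b_i}T$ differ from multiples of $a_i\otimes c_i$ by a total squared error $O(\zeta)$. The other slices behave in the same way, so $\omega^2=O(\eps^2+\gamma\omega^2)$. For a small universal $\gamma$ this gives $\omega=O(\eps)$. $\Box$

\medskip
Fix this $\gamma$, take $\theta_0$ from Lemma~\ref{lem:one}, and set $\tau=\theta_0/12$. Let $g$ vanish on $[0,\sqrt{1-\tau}]$, equal $1$ on $[1,\infty)$, and be linear in between. Write $g[T]$ for the vector obtained by applying $g$ to the Schmidt coefficients of $T$ across the cut $A|BC$. As noted after (\ref{eq:lip}), this operation is Lipschitz.

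\begin{lemma}\label{lem:top}
If $T$ is contractive and $\eps$-PPT, then $g[T]$ is within $O(\eps)$ of a Schmidt decomposable vector.
\end{lemma}

With $G,T'$ as in Lemma~\ref{lem:split}, we have $g[T]=g[G]+g[T']+O(\eps)$, and $g[G]$ is Schmidt decomposable. We must bound $g[T']$. The vector $T'$ is contractive. It is also $O(\eps)$-PPT, as one sees by applying to each approximant the two local projectors of its PPT pair.

Let $\mu$ be the joint spectral measure of $T'_A,T'_B,T'_C$ in the vector $T'$. Let $m_-$ and $m_+$ be the least and greatest of the three eigenvalues. Lemma~\ref{lem:spec} gives $\int(m_+-m_-)^2d\mu=O(\eps^2)$. Define
\[
N(x)=\mu(m_+\ge x),\qquad R(x)=\mu(m_-<x\le m_+),\qquad N_0=N(1-\tau).
\]
Since $\|g[T']\|^2\le N_0$, it suffices to show that $N_0=O(\eps^2)$.

For $x\in I=[1-2\tau,1-\tau]$, project each party of $T'$ onto its eigenvalues at least $x$. The resulting vector $V$ is contractive and $(O(\eps)+\sqrt{R(x)})$-PPT, and $\|V\|^2=N(x)-R(x)$. Each $V_X$ lies below the truncation of $T'_X$ to eigenvalues at least $x$, with trace deficit at most $R(x)$. Hence $\Tr V_X^2\ge x\|V\|^2-2R(x)$.

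No unit product vector has overlap greater than $1-\gamma$ with $V$. Lemma~\ref{lem:one} therefore forces
\[
\theta_0\|V\|^2\le O(\eps^2)+8R(x)+6\tau\|V\|^2 .
\]
Thus $N(x)\le c_1(\eps^2+R(x))$ on $I$, with $c_1$ universal. If $N_0\le2c_1\eps^2$ we are done. Otherwise $R\ge N/(2c_1)$ on $I$, and
\[
\frac\tau{2c_1}\le\int_I\frac{R(x)}{N(x)}\,dx\le\int\frac{m_+-m_-}{N(\min\{m_+,1-\tau\})}\,d\mu
\le O(\eps)\Big(\frac1{N_0}+\int_{N_0}^\infty\frac{dv}{v^2}\Big)^{1/2}.
\]
The second inequality uses the monotonicity of $N$. The third is Cauchy--Schwarz, with the atoms of $\mu$ summed in decreasing order of $m_+$. Again $N_0=O(\eps^2)$. $\Box$

\medskip
We can now finish the proof of Theorem~\ref{thm:three}. Let the unit vector $\psi$ be $\eps$-PPT. We divide it into pieces according to the size of the eigenvalues. A reduction to flat pieces is used for almost synchronous correlations in \cite{vid}. To keep the error linear we use smooth cutoffs, as in IMS localization \cite{ims}.

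Let $t$ range over the integer powers of $2$. Put $q(\lambda)=\sin(\frac\pi2\log_2\lambda)$ on $[1,4]$ and $q=0$ elsewhere, so that $\sum_tq(\lambda/t)^2=1$ for $\lambda>0$. Fix a Lipschitz function $0\le\chi\le1$ that equals $1$ on $[1,4]$ and vanishes outside $[1/2,8]$. If $f$ is any fixed Lipschitz function supported in $[1/2,8]$, then
\[
\sum_t|f(\lambda/t)-f(\lambda'/t)|^2=O\big(\min\{1,\ln^2(\lambda/\lambda')\}\big).
\]
Lemma~\ref{lem:spec} therefore gives
\begin{equation}\label{eq:ims}
\sum_t\big\|\big(f(\psi_X/t)-f(\psi_Y/t)\big)\psi\big\|^2=O(\eps^2).
\end{equation}

Let $f_t(\lambda)=\chi(\lambda/t)/\sqrt\lambda$ and $U_t^X=f_t(\psi_X)\psi$. This vector is bounded at $X$. By (\ref{eq:ims}), $\sum_tt\|U_t^X-U_t^Y\|^2=O(\eps^2)$. If $\phi$ is the approximant for a pair containing $X$, then $f_t(\psi_X)\phi$ is still PPT on that pair. Since $\sum_ttf_t^2=O(1)$, we also have $\sum_tt\|U_t^X-f_t(\psi_X)\phi\|^2=O(\eps^2)$.

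Cap $U_t^A$ at $B$ and then at $C$. These steps move the vector by no more than its distance from $U_t^B$ and from $U_t^C$, respectively. We obtain contractive vectors $T^{(t)}$ and numbers $\delta_t$ such that
\[
T^{(t)}\text{ is $\delta_t$-PPT},\qquad\|T^{(t)}-U_t^A\|\le\delta_t,\qquad\sum_tt\,\delta_t^2=O(\eps^2).
\]
By Lemma~\ref{lem:top}, $g[U_t^A]$ is within $O(\delta_t)$ of a Schmidt decomposable vector $G_t$.

The filter $Q_t=q(\psi_A/t)\sqrt{\psi_A}$ has norm at most $2\sqrt t$. As $\chi=1$ on the support of $q$, it satisfies $Q_t\,g[U_t^A]=q(\psi_A/t)\psi$. Using (\ref{eq:ims}) once more,
\[
\Big\|\sum_tq(\psi_C/t)\psi\otimes\ket t-\sum_tQ_tG_t\otimes\ket t\Big\|=O(\eps).
\]
Only finitely many terms are nonzero. Give the register $\ket t$ to party $C$. The first sum is the image of $\psi$ under an isometry on $C$. The second has a separable marginal on $AB$, because $Q_t$ acts on $A$ alone. The same argument applies to the other two pairs. Hence $\eps_{\rm SEP}(\psi)=O(\eps)$, and Theorem~\ref{thm:three} is proved. $\Box$

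\subsection{Any number of parties}\label{sec:n}

For an $n$-party pure state, trace out party $k$ and measure the distance of the result from the states that are PPT across the cut between party $j$ and the rest. Let $\eps_k$ be the maximum of this distance over $j\ne k$. It is at most the distance of that marginal from the fully separable states.

\begin{theorem}\label{thm:n}
There is a universal constant $c'$ such that, for all $n\ge3$ and all local dimensions,
\[
\max_k\eps_k^2\le D(\psi)^2\le c'\sum_{k=1}^n\eps_k^2 .
\]
For every $n$, the upper bound is optimal up to the value of $c'$.
\end{theorem}

The lower bound is monotonicity of the fidelity. For the upper bound, order the parties so that $\eps_1\le\eps_2\le\cdots$, and enlarge all local spaces to a common dimension. For $j\ge2$ put $\delta_j=\max(\eps_j,\eps_3)$, and group the parties as $1$, $j$ and the rest. The grouped state is $\delta_j$-PPT. For the pair $(1,j)$, this follows by further tracing the marginal that omits a party $k\in\{2,3\}\setminus\{j\}$.

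By Theorem~\ref{thm:three}, parties $1$ and $j$ have orthonormal bases in which their measurement outcomes disagree with probability $O(\delta_j^2)$. The basis of party $1$ may depend on $j$, so we must align these bases.

Let $P_z,Q_z$ be the rank-one projectors obtained for parties $1,2$. Let $P'_y,Q'_y$ be those obtained for parties $1,j$. Up to errors $O(\delta_j)$ in the $\ell^2$ norm over $(z,y)$,
\[
P_zQ'_y\psi\approx Q'_yQ_z\psi\approx Q_zP'_y\psi\approx P'_yP_z\psi .
\]
Applying $1-P'_y$ annihilates the last vector, and we obtain
\[
\sum_{z,y}\|P_zQ'_y\psi\|^2\,(1-\Tr P_zP'_y)=O(\delta_j^2).
\]
The matrix $\Tr P_zP'_y$ is doubly stochastic, so its entries greater than $1/2$ lie on the graph of one permutation. After relabelling by this permutation, $Q'$ disagrees with $P$ with probability $O(\delta_j^2)$.

By the union bound, all $n$ outcomes agree except with probability $O(\sum_j\delta_j^2)=O(\sum_k\eps_k^2)$. The projection of $\psi$ onto the agreeing outcomes is Schmidt decomposable, and Lemma~\ref{lem:enl} gives the upper bound.

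For optimality, fix $n$ and let $t\to0$ in the qubit states
\[
\psi\propto\ket0^{\otimes n}+\big(t\ket0+\sqrt{1-t^2}\,\ket1\big)^{\otimes n}.
\]
Replacing the $k$th factor of the second term by $\ket1$ makes the marginal without $k$ fully separable. So $\eps_k\le t$ for small $t$.

The nearest Schmidt decomposable vectors tend to the GHZ state, whose Schmidt bases are unique for $n\ge3$. Their local bases are therefore proportional to $\ket0+z_k\ket1$ and $\ket1-\bar z_k\ket0$, with $z\to0$. Comparing amplitudes on the strings with a single $1$ or a single $0$ gives
\[
D(\psi)^2\ge(1-o(1))\sum_k\frac{|z_k|^2+|t+\bar z_k|^2}2\ge(1-o(1))\frac{nt^2}4\ge\frac{1-o(1)}4\sum_k\eps_k^2 .\qquad\Box
\]

\section{Conclusions and Discussion}

We have turned the equivalence between multiseparability and Schmidt decomposability into a comparison of distances that holds uniformly in the dimensions. At zero error, Theorems~\ref{thm:three} and~\ref{thm:n} reduce to the theorem of \cite{thap} and its later PPT form. Because the constants are universal, they apply equally to states of arbitrarily many copies of a system.

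For a single bipartite state, closeness to the PPT set gives no dimension-independent guarantee of closeness to the separable set \cite{beigi}. For the three marginals of a pure state taken together, the two distances agree up to a constant. Maximizing the fidelity over PPT states is a semidefinite program \cite{wat}. So $D(\psi)$, defined by a nonconvex optimization over three bases, can be estimated within a constant factor by three programs of size polynomial in the dimensions.

We have not evaluated $c$ or $c'$, and the values that this proof gives are large. Finding good constants is one open problem. Another is whether PPT can be weakened to undistillability, as it can in the exact theorem \cite{cd,ch}. A third is whether two nearly PPT marginals must already be nearly separable, which would bear on the approximately bi-PPT channels found numerically in \cite{hl}.

\end{document}
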